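\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\z{\zeta}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\L{\mathcal{L}}

\begin{document}
\title{Conformal $C$-spaces in dimension four and above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gover and Nagy proved that a compact four dimensional conformal $C$-space is locally conformally Cotton. We determine the dimensions in which this conclusion holds for all Riemannian conformal $C$-spaces. In dimension $4$ it holds without compactness. In every dimension $n\ge5$ it fails, for a complete metric on $\R^n$. In these dimensions we also construct compact conformal $C$-spaces whose defining equation has no closed solution.
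\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M^n,g)$, $n\ge4$, be a Riemannian manifold with Weyl tensor $W$ and Cotton tensor $C$. Einstein metrics satisfy $C=0$, and metrics with this weaker property are called \emph{Cotton}. The metric $e^{2u}g$ is Cotton exactly when $\z=du$ solves $\iota_\z W+C=0$, that is
\begin{equation}\label{pc}
\nabla^aW_{abcd}+(n-3)\z^aW_{abcd}=0 .
\end{equation}
One calls $(M,g)$ a \emph{conformal $C$-space} if \eqref{pc} is solved by some smooth $1$-form $\z$, exact or not. The basic question is whether such a space is \emph{locally conformally Cotton}, that is, whether \eqref{pc} has an exact solution near each point.

The answer is positive when $W$ is injective on $2$-forms \cite{KNT,Li,GNu}. Gover and Nagy \cite{GN} removed this hypothesis for compact $4$-manifolds, by showing that $d\z=0$ unless $W\equiv0$. The homogeneous four dimensional examples are classified in \cite{CGGV}. For $n\ge5$ the kernel of $\z\mapsto\iota_\z W$ can be non-trivial at points where $W\ne0$. As noted by Listing \cite{Li}, one must then ask whether $\z$ can be made closed by adding a section of this kernel. To our knowledge this question has been open.

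We first refine the result of \cite{GN}, using the methods of that paper.

\begin{teo}\label{Main1}
Let $(M^4,g)$ be connected.
\begin{itemize}
\item[(i)] If $\z$ solves \eqref{pc} then $W\equiv0$ or $d\z=0$. Compactness is not required.
\item[(ii)] If $M$ is compact and oriented, $W^+\not\equiv0$, and $\z$ solves only the equation obtained from \eqref{pc} by replacing $W$ with $W^+$, then $d\z=0$.
\end{itemize}
\end{teo}

Our main result concerns all the remaining dimensions.

\begin{teo}\label{Main2}
Let $n\ge5$.
\begin{itemize}
\item[(i)] There is a smooth complete conformal $C$-space diffeomorphic to $\R^n$ which is not locally conformally Cotton. The property fails at every point of a hypersurface.
\item[(ii)] There is a smooth compact $n$-dimensional conformal $C$-space on which \eqref{pc} has no closed solution.
\end{itemize}
\end{teo}

\begin{coro}
Let $n\ge4$. Every $n$-dimensional Riemannian conformal $C$-space is locally conformally Cotton if and only if $n=4$. The same criterion decides whether \eqref{pc} has a closed solution on every compact $n$-dimensional conformal $C$-space.
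\end{coro}

The examples are small perturbations of a locally symmetric metric on which $\z$ may be any multiple of a parallel form $dx$. We deform this metric inside thin strips, so that each strip prescribes the value of $\z(\partial_x)$ along its boundary. Different strips prescribe different values, and a closed form cannot interpolate between them. The deformations are warped products over a surface, written in coordinates which diagonalise the metric and its curvature. Such coordinates were used for metrics with harmonic curvature by Derdzinski \cite{De}, and warped products over surfaces are studied in that setting in \cite{DP}. The last step of the construction is a bifurcation argument in the manner of Crandall and Rabinowitz \cite{CR}.

Our compact examples are locally conformally Cotton, and those in (i) are so on a dense open set. We do not decide whether the failure in (i) can occur on a compact manifold, or on an open set.

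The paper is organised as follows. Section 2 introduces the model space and states the deformation result. Section 3 proves Theorem \ref{Main1} and is independent of the rest. In section 4 we reduce the Cotton condition to a determined system, and in section 5 we invert its linearisation. The last section contains the construction and the proof of Theorem \ref{Main2}.

\section{Conformal $C$-spaces with nullity}
The \emph{nullity} of $g$ is $\N=\{\nu\in TM:\iota_\nu W=0\}$. Identifying vectors and $1$-forms, two solutions of \eqref{pc} differ by a section of $\N$.

Let $n\ge5$ and put
$$k=n-3,\qquad \beta=\frac1{k+1},\qquad \kappa=-\frac1{k-1}.$$
Let $(F^k,g_F)$ be connected and complete, of constant curvature $\kappa$. Using Fermi coordinates $(t,\tau)$ about a geodesic of the hyperbolic plane $\mathbb H^2$, we consider on $\R\times\mathbb H^2\times F$ the locally symmetric metric
$$g_0=dx^2+dt^2+\cosh^2t\,d\tau^2+g_F .$$
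We label the directions $\partial_t,\partial_x,\partial_\tau$ and $TF$ by $t,x,1$ and $2$. The Weyl tensor of $g_0$ is diagonal, with sectional values
\begin{equation}\label{w0}
w_{tx}=w_{x1}=w_{x2}=0,\quad w_{t1}=-k\beta,\quad w_{t2}=w_{12}=\beta,\quad w_{22}=2\kappa\beta .
\end{equation}
Hence $\N=\R\partial_x$. Since $C=0$, the solutions of \eqref{pc} for $g_0$ are exactly the functional multiples of $dx$. Sections 4 to 6 establish the following.

\begin{pro}\label{strip}
Let $L>0$ and $r\in\mathbb N$. There exist a smooth metric
\begin{equation}\label{ansatz}
g=N^2dt^2+H^2dx^2+H_1^2d\tau^2+H_2^2g_F ,
\end{equation}
with coefficients depending only on $(t,x)$ and $\pi$-periodic in $x$, and a real analytic $\pi$-periodic function $v(x)\not\equiv0$, such that:
\begin{itemize}
\item[(i)] $g=g_0$ for $|t|\ge L$;
\item[(ii)] $\z=v\,dx$ solves \eqref{pc} for $g$;
\item[(iii)] a continuous solution $\tilde\z$ of \eqref{pc} for $g$, defined near a point with $|t|=L$, satisfies $\tilde\z(\partial_x)=v$ at that point.
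\end{itemize}
Moreover the $C^r$ norms of $g-g_0$ and $v$ can be made arbitrarily small.
\end{pro}

\section{The four dimensional case}
\begin{lema}\label{half}
Let $(M^4,g)$ be connected and oriented, and suppose that $\nabla^aW^+_{abcd}=-\z^aW^+_{abcd}$. If $W^+\not\equiv0$, then $W^+\ne0$ on a dense set and $d^+\z=0$.
\end{lema}
\begin{proof}
View $W^+$ as a self-dual $2$-form with values in $\Lambda^+$. Its divergence, and hence its exterior derivative, is linear in $W^+$. The Weitzenb\"ock formula therefore gives $|\nabla^*\nabla W^+|\le c(|\nabla W^+|+|W^+|)$ on each compact set. By Aronszajn's unique continuation theorem \cite{Ar}, a solution of such an inequality which vanishes on an open set vanishes identically. This proves density.

The Ricci identity gives $\nabla^b\nabla^aW^+_{abcd}=0$, so a second divergence of the equation yields $W^+(d\z)=0$. We now follow \cite[Section 4]{GN}. Suppose that $W^+\ne0$ and $d^+\z\ne0$ on an open set. There $W^+$ has eigenvalues $0,\lambda,-\lambda$ with $\lambda\ne0$. Its eigenforms $\omega_1,\omega_2,\omega_3$ correspond locally to almost complex structures with $J_3=J_1J_2$. Write $\nabla\omega_1=a_2\otimes\omega_2+a_3\otimes\omega_3$. The divergence of $W^+(\omega_1)=0$ gives $J_2a_2=J_3a_3$, that is $a_3=J_1a_2$. This means $\nabla_{J_1\xi}J_1=J_1\nabla_\xi J_1$ for all $\xi$, so $J_1$ is integrable. On a Hermitian surface the quadratic form $W^+$ restricts to a multiple of the metric on $\omega_1^\perp$ \cite{AG}. Thus $\lambda=0$, a contradiction.
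\end{proof}

\noindent{\bf Proof of Theorem \ref{Main1}}: (i) We may assume $M$ oriented and $W\not\equiv0$. Applying Lemma \ref{half} to both orientations, we see that $\{W\neq0\}$ is dense. The local theorem of \cite[Section 4]{GN} states that $d\z=0$ on this set, so $d\z=0$ everywhere.

(ii) By Lemma \ref{half} and Stokes' theorem, $\int_M|d^-\z|^2=-\int_Md\z\wedge d\z=0$. \quad$\Box$

\section{Cotton metrics warped over a surface}
\subsection{The structure equations}
Let $\bar g$ be a metric of the form \eqref{ansatz}, and put $e_t=N^{-1}\partial_t$, $e_x=H^{-1}\partial_x$. We introduce functions $T_x,T_1,T_2$, $X_t,X_1,X_2$ and $h_t,h_x,h_1,h_2$ of $(t,x)$, and write $K_{ab}=w_{ab}+h_a+h_b$. Here $w_{12},w_{22}$ are defined by
$$K_{12}=-T_1T_2-X_1X_2,\qquad K_{22}=\kappa H_2^{-2}-T_2^2-X_2^2 .$$
The five other $w_{ab}=w_{ba}$ are determined from one more function $y=w_{x2}$ by the trace relations
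\begin{equation}\label{trace}
\begin{aligned}
w_{tx}+w_{t1}+kw_{t2}&=0,& w_{t1}+w_{x1}+kw_{12}&=0,\\
w_{tx}+w_{x1}+kw_{x2}&=0,& w_{t2}+w_{x2}+w_{12}+(k-1)w_{22}&=0 .
\end{aligned}
\end{equation}
Put $R^t_{ab}=(w_{ta}-w_{ab})T_b+(w_{tb}-w_{ab})T_a$ for $a,b\ne t$. For $i=1,2$ consider the \emph{$t$-equations}
\begin{equation}\label{teq}
\begin{gathered}
e_tH_i=T_iH_i,\qquad e_tX_i=T_i(X_t-X_i),\qquad e_tT_i=-T_i^2-X_iX_t-K_{ti},\\
e_th_i=(h_t-h_i)T_i,\qquad e_tw_{x2}=R^t_{x2},\\
e_tH=T_xH,\qquad e_th_x=(h_t-h_x)T_x .
\end{gathered}
\end{equation}
The \emph{$x$-equations}, and the quantities $R^x_{ab}$, are obtained by the exchange $t\leftrightarrow x$, $T\leftrightarrow X$, $N\leftrightarrow H$. Finally consider
\begin{equation}\label{gauss}
e_tT_x+e_xX_t+T_x^2+X_t^2=-K_{tx}.
\end{equation}
Suppose all these equations hold. By the formulas for warped products, the curvature of $\bar g$ is diagonal with sectional curvatures $K_{ab}$. By \eqref{trace}, the $w_{ab}$ are then the sectional values of the Weyl tensor, and the $h_a$ are the eigenvalues of the Schouten tensor. The equations for the $h_a$ say that the latter is a Codazzi tensor. So $\bar g$ is Cotton.

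Let $Z=(H_i,T_i,X_i,h_i,y)_{i=1,2}$. The $t$-equations for $Z$ imply
\begin{equation}\label{bianchi}
e_tw_{ab}=R^t_{ab}\qquad (a,b\ne t).
\end{equation}
For $w_{12}$ and $w_{22}$ this follows by differentiating their definitions. For $w_{x1}$ it follows because, by \eqref{trace}, both $w_{x1}+kw_{x2}+kw_{12}+\binom k2w_{22}$ and the same combination of the $R^t_{ab}$ vanish. The mirror statement holds for $x$. Set
$$q=T_x,\quad \xi=X_t-X_2,\quad \xi_1=X_1-X_2,\quad p=h_t-h_2,\quad p_1=h_1-h_2,\quad y_1=w_{x1},\quad z=w_{t2}.$$
Then \eqref{trace}, \eqref{bianchi} and its mirror image give
\begin{equation}\label{yeq}
\begin{aligned}
e_ty&=(z-y)q+(w_{tx}-y)T_2,\\
e_xy&=(z-y)\xi+(w_{12}-y)\xi_1-(k+2)X_2y,\\
e_ty_1&=(w_{tx}-y_1)T_1+(w_{t1}-y_1)q,\\
e_xy_1&=w_{t1}(\xi-\xi_1)-kw_{12}\xi_1-(X_t+X_1+kX_2)y_1 .
\end{aligned}
\end{equation}

Write the equations for $Z$ as $e_tZ=A$, $e_xZ=B$. Since $[e_t,e_x]=X_te_t-T_xe_x$, their compatibility condition is the vanishing of
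$$\Omega=e_tB-e_xA-X_tA+T_xB,$$
where all derivatives are eliminated, as far as possible, by the equations above. Substitution shows that the $H_i$ and $h_i$ components of $\Omega$ vanish. Using \eqref{gauss}, the $X_i$ component is $R^t_{xi}-e_tw_{xi}$ and the $T_i$ component is $e_xw_{ti}-R^x_{ti}$; these vanish too. By \eqref{yeq}, where $z\ne y$ the vanishing of the $y$ component is an equation
\begin{equation}\label{CR}
e_t\xi-e_xq=\Gamma(Z,q,\xi).
\end{equation}
Here $\Gamma$ is rational, has only powers of $H_2$ and $z-y$ as denominators, and vanishes when $q=\xi=\xi_1=y=y_1=0$.

Let (D) be the system formed by \eqref{teq}, \eqref{CR} and
\begin{equation}\label{Deq}
\begin{aligned}
e_xN&=(X_2+\xi)N,\\
e_xp&=(h_x-h_2)\xi-(X_2+\xi)p,\\
e_tq+e_x\xi&=(k+1)y+y_1-p+(T_2-q)q-(2X_2+\xi)\xi .
\end{aligned}
\end{equation}

\begin{lema}\label{prop}
Let a smooth solution of {\rm(D)} with $z\ne y$ satisfy $e_xZ=B$ for one value of $t$. Then it satisfies all the equations above, so $\bar g$ is Cotton.
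\end{lema}
\begin{proof}
Put $c=e_xZ-B$. Modulo components of $c$, the last two equations in \eqref{Deq} are the $x$-equation for $h_t$ and \eqref{gauss}. The computation of $\Omega$ therefore shows that $e_tc$ is a linear combination of the components of $c$. Hence $c=0$.
\end{proof}

\subsection{Expansion about the model}
Let $v(x)$ be odd and $\pi$-periodic, and let $u'=v$. From now on primes and dots denote $\partial_x$ and $\partial_t$, and $\theta=\tanh t$. We write $\bar g=e^{2u}g$ and use the letters $N,H,H_i$ for the coefficients of $g$. Likewise we multiply the $T_a,X_a$ by $e^u$ and the $h_a,w_{ab}$ by $e^{2u}$. If $f$ has been multiplied by $e^{mu}$, the only effect on (D) is that $e_xf$ becomes $H^{-1}(f'-mvf)$.

For every $v$, the Cotton metric $e^{2u}g_0$ gives the \emph{trivial solution} of all the equations. It is given by \eqref{w0} and
$$\begin{gathered}
N=H=H_2=1,\quad H_1=\cosh t,\quad T_1=\theta,\quad T_2=0,\quad X_2=v,\\
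h_2=-\tfrac12(\beta+v^2),\quad h_x-h_2=\beta-v'+v^2,\quad q=\xi=\xi_1=y=y_1=p=p_1=0 .
\end{gathered}$$
At fixed $p_1$, the function $y_1$ is affine in $h_2$ with slope $k(k+1)$. Putting $P=p+v\xi$, we may thus take as unknowns
$$q,\ \xi,\ P,\ \xi_1,\ y,\ y_1\qquad\text{and}\qquad p_1,\ \log N,\ H,\ H_1,\ \log H_2,\ T_1,\ T_2,\ X_2,\ h_x .$$
Let $Y$ be their deviation from the trivial solution. All unknowns are $\pi$-periodic in $x$; we take $\xi,\xi_1,X_2$ odd and the others even, which is consistent with (D).

The first two equations of \eqref{yeq} linearise to $\dot y=\beta q$ and $y'+kvy=\beta(\xi+\xi_1)$. So \eqref{CR} linearises to $\dot\xi+\dot\xi_1=q'+kvq$, and (D) takes the form
\begin{equation}\label{lin}
\begin{gathered}
\dot q+\xi'+P-(k+1)y-y_1=Q,\\
\dot\xi-q'+\theta(\xi-\xi_1)=kvq+Q,\\
P'-\beta\xi=v(P+\xi')+Q,\\
\dot\xi_1=\theta(\xi-\xi_1)+Q,\qquad \dot y=\beta q+Q,\qquad \dot y_1=-\theta(2y_1+ky)-k\beta q+Q .
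\end{gathered}
\end{equation}
The letter $Q$ stands for various analytic functions of $(t,v,v',Y,q',\xi')$ which vanish to second order in $(Y,q',\xi')$. Each of the other nine unknowns satisfies an equation
\begin{equation}\label{rest}
\dot Y_\alpha=\Lambda_\alpha(t,v,v')Y+Q,\qquad\text{except that}\qquad(\log N)'=\Lambda(v)Y+Q,
\end{equation}
with right hand sides linear in $Y$ up to $Q$. In particular $\dot p_1=\theta(p-p_1)+Q$. The right hand sides in the equations for $P'$ and $(\log N)'$ are odd in $x$. So the $x$-averages $\langle P\rangle$ and $\langle\log N\rangle$ are functions of $t$ which we may prescribe.

\section{The linearised problem}
We work on $-L\le t\le0$ with $Y=0$ at $t=-L$, and put
$$s=t+L,\qquad\omega=e^{-1/s}.$$
By the \emph{linear equations} we mean \eqref{lin} and \eqref{rest} with $Q=0$. For $v=0$ we write them as $\L Y=0$.

\subsection{The individual frequencies}
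Fix an interval $J\Subset(-L,0)$ and $\chi\in C^\infty_c(J)$ with $\int\chi=1$. Given $f(t)$ and $c\in\R$, there is a unique $x$-independent solution of $\L Y=0$ with $P=f$ and $\log N=c\chi$. Changing $c$ is an infinitesimal reparametrisation of $t$. It affects only $N,H_1,T_1$, and adds the same amount to $T_1(0)$ as to $c$. Let $Y_f$ be the solution with $T_1(0)=0$.

Let $\Delta=\partial_t^2+\theta\partial_t$, and let $\varphi_\nu$ be the even solution of $\Delta\varphi=\nu\varphi$ with $\varphi(0)=1$. With $p_1$ taken from $Y_f$, define
$$\ell_\nu(f)=\int_{-L}^0(f+p_1)\,\varphi_\nu\cosh t\,dt .$$

\begin{lema}\label{modes} The following hold.
\begin{itemize}
\item[(i)] For $Y_f$ we have $q(0)=-\ell_{1+\beta}(f)$. If this vanishes, then $T_2(0)=-(1+\frac1k)\ell_2(f)$.
\item[(ii)] Let $\ell_{1+\beta}(f)=0$, $j>0$ and $v=\varepsilon\sin jx$. The solution of the linear equations with the same averages $\langle P\rangle$, $\langle\log N\rangle$ as $Y_f$ satisfies, to first order in $\varepsilon$,
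$$q(0,x)=\frac{\varepsilon}{\beta j}\,\ell_{1+j^2}(f)\cos jx .$$
\item[(iii)] The functionals $\ell_\nu$ are linearly independent on $C_c^\infty(J)$.
\end{itemize}
\end{lema}
\begin{proof}
In terms of $p$, the first and third linear equations read
$$\dot q+\xi'+v\xi+p=(k+1)y+y_1,\qquad p'-vp=(\beta-v'+v^2)\xi .$$
Solutions vanishing at $t=-L$ also satisfy
$$\xi_1'+v\xi_1+\theta q+p_1=y-y_1,\qquad p_1'-vp_1=(\beta-v'+v^2)\xi_1,\qquad y'+kvy=\beta(\xi+\xi_1).$$
Indeed, using $(k+1)\beta=1$, the differences $d$ of the two sides satisfy $\dot d=-\theta d$ in the first two cases and $\dot d=0$ in the third. Put $\Xi=\xi+\xi_1$ and $\sigma=p+p_1$. Adding equations, we get
\begin{equation}\label{sum}
(\Delta-1-\beta)y+\beta(\Xi'+v\Xi+\sigma)=0,\qquad\sigma'-v\sigma=(\beta-v'+v^2)\Xi .
\end{equation}
Applying $\partial_x-v$ to the first of these gives
\begin{equation}\label{master}
(\partial_x-v)(\Delta-1-\beta)y+(\partial_x^2+\beta)(\partial_x+kv)y=0 .
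\end{equation}

(i) For $Y_f$, \eqref{sum} reads $(\Delta-1-\beta)y=-\beta\sigma$. By Green's formula,
\begin{equation}\label{green}
\dot y(0)+(\nu-1-\beta)\int_{-L}^0y\,\varphi_\nu\cosh t\,dt=-\beta\ell_\nu(f).
\end{equation}
The first claim is the case $\nu=1+\beta$. Next let $a$ be the variation of $\log H_2$, so that $T_2=\dot a$. By \eqref{teq} the variation of $h_2$ vanishes. Hence the variations of $w_{12}$ and $(k-1)w_{22}$ are $-\theta\dot a-p_1$ and $2a$, and the equation for $T_2$ becomes $(\Delta-2)a=y-\sigma$. Thus $T_2(0)=\int(y-\sigma)\varphi_2\cosh t\,dt$. Now use \eqref{green} with $\nu=2$, noting that $1-\beta=k\beta$.

(ii) Write $y=y^0+\varepsilon y^1\cos jx+O(\varepsilon^2)$. Then \eqref{master} gives
$$j(\Delta-1-j^2)y^1=\beta\sigma^0-k(j^2-\beta)y^0 .$$
Integrate against $\varphi_{1+j^2}\cosh t$ and use \eqref{green}. This gives $j\dot y^1(0)=(k+1)\beta\,\ell_{1+j^2}(f)=\ell_{1+j^2}(f)$, and $q=\dot y/\beta$.

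(iii) Since $(p_1\cosh t)\dot{}=f\sinh t$, we have $\ell_\nu(f)=\int f\,\Phi(\varphi_\nu)\,dt$, where
$$\Phi(\varphi)=\varphi\cosh t-\sinh t\int_0^t\varphi,\qquad\Big(\frac{\Phi(\varphi)}{\sinh t}\Big)^{\!\cdot}=\cosh t\,\Big(\frac{\varphi}{\sinh t}\Big)^{\!\cdot}.$$
An even analytic $\varphi$ with $\Phi(\varphi)=0$ on $J$ is thus a multiple of $\sinh t$, hence zero. The $\varphi_\nu$ are independent, being eigenfunctions for distinct eigenvalues.
\end{proof}

We now fix a smooth function $f$, equal to $\omega$ near $t=-L$ and to $0$ near $t=0$, such that
\begin{equation}\label{choice}
\ell_{1+\beta}(f)=\ell_2(f)=\ell_5(f)=0,\qquad\ell_{1+j^2}(f)\ne0\quad(j=4,6,8,\dots).
\end{equation}
To find it, start from any function with the required behaviour at the ends and add a smooth function supported in $\bar J$. By (iii) the three equalities define a non-empty closed affine subspace of a Fr\'echet space, on which each remaining functional is non-constant. Baire's theorem then applies. We also fix $f_1,f_2,f_3\in C^\infty_c(J)$ dual to $\ell_{1+\beta},\ell_2,\ell_5$.

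Let $q^0$ be the $q$ component of $Y_f$. Then $Y_f=O(\omega)$, and the first equation of \eqref{lin} gives
\begin{equation}\label{q0}
q^0=-(1+o(1))\,s^2\omega\qquad(s\to0).
\end{equation}
Let $G(v)$ be the derivative at $v=0$ of the right hand sides of the linear equations, evaluated on $Y_f$. Its only non-zero entries in \eqref{lin} are $kvq^0$ in the second equation and $vf$ in the third.

\subsection{Uniform estimates}
For $j\in2\mathbb Z$ put $\mu_j=s^2+(1+|j|)^{-1}$. Let $A^d$ and $E^d$ be the Banach spaces of real functions $v=\sum v_je^{ijx}$ and $\phi=\sum\phi_j(t)e^{ijx}$, with continuous coefficients, normed by
$$\|v\|_{A^d}=\sum_je^{|j|}(1+|j|)^d|v_j|,\qquad\|\phi\|_{E^d}=\sum_je^{|j|}\sup_t\frac{|\phi_j|}{\omega\mu_j^d}.$$
Let $\U$ be the space of $\phi$ for which $\phi'$ and $s^{-2}\phi$ lie in $E^1$. We have $\mu_{j'}\le(1+|j-j'|)\mu_j$ and $\omega\le c\,s^4$. This gives the continuous inclusions
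\begin{equation}\label{incl}
\U\subset E^2\subset E^1\subset E^0,\quad A^dE^d\subset E^d\ \ (d=0,1),\quad A^1\U\subset E^2,\quad E^0E^0\subset E^2 .
\end{equation}
Moreover $E^0$ is a module over the Banach algebra with norm $\sum e^{|j|}\sup|\phi_j|$.

Let $\mathcal Y$ be the space of $Y$ with $q,\xi\in\U$, with $P,\xi_1,y,y_1\in E^2$, and with the other components in $E^0$. Let $\mathcal S$ be the space of right hand sides which lie in $E^1$ for the third equation of \eqref{lin}, in $E^2$ for the other five, and in $E^0$ for \eqref{rest}. The parities in $x$ are understood. Let $A^1_\perp\subset A^1$ consist of the odd functions with frequencies $|j|\ge4$.

\begin{pro}\label{inverse}
For each $S\in\mathcal S$ there is a unique $(V,v^\perp,c)\in\mathcal Y\times A^1_\perp\times\R^3$ with $\L V=G(v^\perp)+S$ such that the components of $V$ satisfy
\begin{equation}\label{bc}
\begin{gathered}
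\langle P\rangle=c_1f_1+c_2f_2,\qquad\langle\log N\rangle=c_3\chi,\\
\langle T_1\rangle=\langle T_2\rangle=0\quad\text{and}\quad q_j=0\ \ (j\ne\pm2)\qquad\text{at }t=0 .
\end{gathered}
\end{equation}
It is a bounded linear function of $S$.
\end{pro}
\begin{proof}
The frequencies decouple. For each of them we have a linear system of ordinary differential equations with zero initial data, whose solution is $O(\omega)$, with $q,\xi=O(s^2\omega)$. For $j=0$ the three conditions at $t=0$ determine $c$, by Lemma \ref{modes}(i). For $j=2$ there is no such condition. For $j\ge4$ the condition determines the coefficient of $v^\perp$, by Lemma \ref{modes}(ii) and \eqref{choice}. It remains to find bounds which are uniform for large $j$. Below, $C$ denotes constants independent of $j$.

Use real Fourier coefficients, with $v^\perp=v_j\sin jx$, and normalise the $j$-th component of $S$ to have norm one, omitting the factor $e^j$. Put $\rho=\omega\mu_j^2$, which increases with $s$. Eliminate $P$ by the third equation. Then $U_\pm=q_j\pm\xi_j$ satisfy
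\begin{equation}\label{model}
\dot U_\pm\pm jU_\pm=S_\pm+v_jG_\pm+\mathcal R_\pm U,\qquad G_\pm=f/j\pm kq^0 .
\end{equation}
Here $|S_\pm|\le C\rho$ and $|G_\pm|\le C\omega\mu_j$. The operator $\mathcal R$ consists of multiplications and of the integrations which give $\xi_1,y,y_1$. It is bounded, uniformly in $j$, for the norm $\sup|U|/\rho$.

First omit $\mathcal R$, and use $s\in[0,L]$ as variable. Put $s_j=j^{-1/2}$. We claim that
\begin{equation}\label{claim}
|v_j|\le\frac Cj,\qquad|U_\pm|\le Cb\rho,\qquad\text{where }\
b=\begin{cases}s^2,&s\le s_j/2,\\ j^{-1/2},&s_j/2<s<2s_j,\\ j^{-1},&s\ge2s_j .\end{cases}
\end{equation}
The function $\psi=js+1/s$ decreases up to $s_j$ and increases afterwards, and
$$e^{j(s-\tilde s)}\omega(\tilde s)=\omega(s)\,e^{\psi(s)-\psi(\tilde s)}.$$
On $[2s_j,L]$ we have $d\psi/ds\ge3j/4$. Also $\mu_j(\tilde s)\le C\mu_j(s)(1+j|\tilde s-s|)^2$. Therefore
\begin{equation}\label{tail}
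e^{j(s-\tilde s)}\rho(\tilde s)\le C\rho(s)\,e^{-j(\tilde s-s)/2}\qquad(2s_j\le s\le\tilde s).
\end{equation}

The condition $U_+(L)+U_-(L)=0$ is
\begin{equation}\label{moment}
\int_0^Le^{-js}(S_-+v_jG_-)\,ds+e^{-jL}U_+(L)=0 .
\end{equation}
Let $M_j=\int_0^Le^{-\psi}ds$, so that $M_j\ge s_je^{-\psi(2s_j)}=s_je^{-5\sqrt j/2}$. By \eqref{q0} we have $G_-\ge\omega/j$ on a fixed interval $(0,s_0)$. The contributions to \eqref{moment} from $s\ge s_0$ and from $U_+(L)$ are exponentially small in $j$. So the coefficient of $v_j$ is at least $M_j/2j$ for large $j$. The terms involving $S_\pm$ are at most $CM_j/j^2$, by \eqref{tail} and because $\mu_j\le C/j$ for $s\le2s_j$. Thus $|v_j|\le C/j$, and the right hand sides of \eqref{model} are bounded by $C\rho$.

Since $\int_0^s\omega\le s^2\omega$, integration from $0$ gives $|U_+|\le C\rho\min(s^2,1/j)$. For $s\le s_j$, integration from $0$ gives
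$$|U_-(s)|\le C\rho(s)\int_0^se^{\psi(s)-\psi(\tilde s)}d\tilde s .$$
The integral is at most $s_j$. If $s\le s_j/2$ it is at most $Cs^2$, because $d\psi/d\tilde s\le-3/(4s^2)$ on $(0,s]$. For $s\ge s_j$ we integrate from $L$ instead:
$$|U_-(s)|\le e^{-j(L-s)}|U_+(L)|+C\int_s^Le^{j(s-\tilde s)}\rho(\tilde s)\,d\tilde s .$$
If $s<2s_j$, the interval $[s,2s_j]$ contributes at most $Cs_j\rho(s)$. By \eqref{tail}, everything else contributes at most $C\rho(s)/j$. This proves \eqref{claim}.

As $b\le Cj^{-1/2}$, a Neumann series restores the term $\mathcal RU$ for large $j$ and preserves \eqref{claim}. As $(j+s^{-2})b\mu_j\le C$, we obtain the bounds required for $q,\xi\in\U$ and $v^\perp\in A^1$. Then $P,\xi_1,y,y_1$ are bounded by $C\rho$. After eliminating $\log N$, the remaining unknowns solve an ordinary differential system with uniformly bounded coefficients and right hand side at most $C\omega$. They are therefore at most $C\omega$. Summing over $j$ completes the proof.
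\end{proof}

\section{Construction of the examples}
\noindent{\bf Proof of Proposition \ref{strip}}: \emph{Step 1: solving {\rm(D)}.} For small parameters $\eta,\varepsilon,\gamma$ we set
$$v=\varepsilon\sin2x+v^\perp,\qquad Y=\eta\,(Y_{f+\gamma f_3}+V),$$
and impose \eqref{bc} on $V$. After division by $\eta$, the system (D) becomes
$$\L V=G(v^\perp)+\mathcal F(V,v^\perp;\eta,\varepsilon,\gamma).$$
By \eqref{incl}, $\mathcal F$ is analytic with values in $\mathcal S$. The terms $Q$ enter it with a factor $\eta$. At the origin $\mathcal F$ vanishes, and so does its derivative in $(V,v^\perp)$. Proposition \ref{inverse} and the implicit function theorem give a unique small solution $(V,v^\perp,c)$, analytic in $(\eta,\varepsilon,\gamma)$. It vanishes for $\eta=\varepsilon=0$.

By \eqref{bc} and Lemma \ref{modes}(i), $q(0,x)/\eta$ is a multiple of $\cos2x$. For $\varepsilon=0$ the same argument can be run among $x$-independent functions, so by uniqueness this multiple vanishes. It therefore equals $\varepsilon R(\eta,\varepsilon,\gamma)$ with $R$ analytic. Lemma \ref{modes}(ii) gives
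$$R(0,0,\gamma)=\frac{\ell_5(f+\gamma f_3)}{2\beta}=\frac\gamma{2\beta}.$$
We can thus solve $R=0$ for $\gamma=\gamma(\eta,\varepsilon)$. Take $\eta$ and $\varepsilon$ small and non-zero. We obtain a solution of (D) with $v\not\equiv0$ analytic, and with $q=0$ and $\langle T_1\rangle=\langle T_2\rangle=0$ at $t=0$. As $(\eta,\varepsilon)\to0$, we have $V\to0$ in $\mathcal Y$ and $v\to0$ in $A^1$, hence in every $C^r$.

\emph{Step 2: smoothness.} Extend $Y$ by zero to $t\le-L$. The prescribed averages are smooth in $t$. The unknowns are continuous in $t$, with values in each of the Banach algebras with norm $\sum e^{\delta|j|}|\phi_j|$, $0<\delta<1$.

Suppose they are $C^r$ in this sense. The system (D) expresses the $t$-derivative of each unknown other than $N$ and $P$ in terms of the unknowns, $q'$ and $\xi'$. So these unknowns are $C^{r+1}$. Next, $\log N$ is its average plus an $x$-antiderivative of a function of them. Finally, $P$ has prescribed average and solves a linear equation in $x$ with small coefficient, in which $N$ does not occur. So $N$ and $P$ are $C^{r+1}$ as well. Hence $Y$ is smooth for $t\le0$. The same induction bounds its $C^r$ norm by a constant times $|\eta|$.

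\emph{Step 3: reflection.} The solution is trivial for $t\le-L$, and $z-y$ is close to $\beta$. By Lemma \ref{prop} it satisfies all the $x$-equations. At $t=0$, where $q=0$, these give $(H_iT_i)'=0$. Since $T_i$ has average zero there, $T_1=T_2=0$ at $t=0$.

Extend $q,T_1,T_2$ to $t>0$ as odd functions of $t$, and the other unknowns as even functions. The extension is continuous and solves (D). The averages $\langle P\rangle$ and $\langle\log N\rangle$ vanish near $t=0$, so the extension is smooth by Step 2. We now have a metric $g$, equal to $g_0$ for $|t|\ge L$, such that $e^{2u}g$ is Cotton. This proves (i), (ii) and the smallness assertion.

\emph{Step 4: the boundary value of $\z$.} Since $V$ is small in $\mathcal Y$, \eqref{q0} and the definition of $\U$ show that $q\ne0$ on some band $0<s<s_1$. If $y$ and $y_1$ both vanished on an open subset of this band, the first equation of \eqref{yeq} would give $zq=0$ there, which is false. So $(w_{x1},w_{x2})\ne0$ on a dense subset of the band. At such a point every vector in $\N$ is orthogonal to $\partial_x$, because $W$ is diagonal. Hence any solution $\tilde\z$ of \eqref{pc} has $\tilde\z(\partial_x)=v$ there. By continuity this holds at $t=-L$, and by symmetry at $t=L$. \quad$\Box$

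\medskip
\noindent{\bf Proof of Theorem \ref{Main2}}: (i) Take $F$ simply connected, so that $M=\R\times\mathbb H^2\times F$ is diffeomorphic to $\R^n$. Fix a unit speed geodesic in $\mathbb H^2$. Let $\Gamma_m$, $m\ge1$, and $\Gamma_\infty$ be the geodesics meeting it orthogonally at the parameter values $2^{-m}$ and $0$. Put $L_m=2^{-m-4}$. The closed $2L_m$-neighbourhoods of the $\Gamma_m$ are pairwise disjoint and miss $\Gamma_\infty$. Let $\vartheta_m$ be a smooth function of the distance to $\Gamma_m$, supported in this neighbourhood and equal to $1$ on the strip $\Sigma_m$ of points at distance at most $L_m$.

Apply Proposition \ref{strip} with $L=L_m$, in Fermi coordinates about $\Gamma_m$, to obtain $g_m$ and $v_m$. Choose them successively so that $g_m-g_0$ and $\vartheta_mv_m\,dx$ have $C^m$ norm less than $2^{-m-1}$ with respect to $g_0$, and so that $\sup|v_{m+1}|<\sup|v_m|$. Then
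$$g=g_0+\sum_m(g_m-g_0),\qquad\z=\sum_m\vartheta_mv_m\,dx$$
are smooth, and $g\ge\frac12g_0$ is complete. Equation \eqref{pc} holds over each $\Sigma_m$ by Proposition \ref{strip}(ii). Away from the strips and $\Gamma_\infty$ it holds because $g=g_0$ and $\z$ is a multiple of $dx$. Over $\Gamma_\infty$ it holds by continuity. So $(M,g)$ is a conformal $C$-space.

Suppose that \eqref{pc} has a closed solution $\tilde\z$ near a point of $\R\times\Gamma_\infty\times F$. We may take the neighbourhood to be $I\times D\times D'$, with $I$ an interval and $D\subset\mathbb H^2$ a disc. For large $m$, the disc contains a path from $\partial\Sigma_m$ to $\partial\Sigma_{m+1}$ whose interior lies strictly between these strips. Between the strips $g=g_0$, so $\tilde\z$ is a multiple of $dx$. As $\tilde\z$ is closed, $\tilde\z(\partial_x)$ is constant along the path for each fixed $x\in I$. Proposition \ref{strip}(iii) now gives $v_m=v_{m+1}$ on $I$, and hence everywhere by analyticity. This contradicts the choice of the $v_m$.

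(ii) Let $F$ be compact, which is possible for every $k\ge2$ \cite{Bo}. Let $\Sigma$ be a closed oriented hyperbolic surface, and put $M=(\R/\pi\mathbb Z)\times\Sigma\times F$. Choose two disjoint simple closed geodesics in $\Sigma$, and $L$ so small that their $2L$-neighbourhoods are disjoint embedded annuli. The metrics of Proposition \ref{strip} are $\pi$-periodic in $x$ and independent of $\tau$. We may therefore insert two of them, with $v_1\ne v_2$, along these geodesics. Defining $\z$ by cut-offs as above makes $M$ a compact conformal $C$-space. Some path in $\Sigma$ joins the two strips and has its interior outside both. The argument in (i) shows that a closed solution of \eqref{pc} would force $v_1=v_2$. \quad$\Box$

\begin{thebibliography}{99}
\bibitem{AG} V. Apostolov, P. Gauduchon, \emph{The Riemannian Goldberg--Sachs theorem}, Internat. J. Math. {\bf 8} (1997), 421--439.
\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.
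\bibitem{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology {\bf 2} (1963), 111--122.
\bibitem{CGGV} E. Calvi\~no-Louzao, E. Garc\'ia-R\'io, I. Guti\'errez-Rodr\'iguez, R. V\'azquez-Lorenzo, \emph{Homogeneous conformal $C$-spaces in dimension four}, Osaka J. Math. {\bf 58} (2021), 413--433.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. {\bf 8} (1971), 321--340.
\bibitem{De} A. Derdzinski, \emph{Harmonic curvature in dimension four}, J. Korean Math. Soc. {\bf 62} (2025), 217--252.
\bibitem{DP} A. Derdzinski, P. Piccione, \emph{Harmonic-curvature warped products over surfaces}, arXiv:2201.01695.
\bibitem{GN} A. R. Gover, P.-A. Nagy, \emph{Four dimensional conformal $C$-spaces}, arXiv:math/0701512.
\bibitem{GNu} A. R. Gover, P. Nurowski, \emph{Obstructions to conformally Einstein metrics in $n$ dimensions}, J. Geom. Phys. {\bf 56} (2006), 450--484.
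\bibitem{KNT} C. N. Kozameh, E. T. Newman, K. P. Tod, \emph{Conformal Einstein spaces}, Gen. Relativity Gravitation {\bf 17} (1985), 343--352.
\bibitem{Li} M. Listing, \emph{Conformally invariant Cotton and Bach tensor in $N$-dimensions}, arXiv:math/0408224.
\end{thebibliography}

\end{document}
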